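\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof for the modified Zakharov-Kuznetsov equation]
{A short proof of endpoint well-posedness for the modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinoshita proved that the modified Zakharov-Kuznetsov equation is locally well-posed in $H^s(\R^2)$ for $s\ge 1/4$, and globally well-posed for small data in $H^{d/2-1}(\R^d)$ for $d\ge3$. We derive both theorems from one linear estimate and H\"older's inequality. The proof uses no Bourgain spaces, no $U^p$ or $V^p$ spaces, no bilinear estimates, and no case analysis of the interacting frequencies.
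\end{abstract}
\maketitle

\section{Introduction}

The generalized Zakharov-Kuznetsov equation
\[
\partial_t u+\partial_{x_1}\Delta u=\partial_{x_1}(u^{k+1}),\qquad (t,x)\in\R\times\R^d,
\]
where $d\ge2$, $k$ is a positive integer and $u$ is real, reduces to the generalized KdV equation for functions of $(t,x_1)$ alone. With $k=1$ it describes ion-acoustic waves in a magnetized plasma \cite{ZK74}; a rigorous derivation is given in \cite{LLS13}. Results on its Cauchy problem include \cite{Fa95}, \cite{GH14} for $k=1$ and \cite{Gr15}, \cite{RV12} for $k\ge3$.

Our subject is the case $k=2$, the modified Zakharov-Kuznetsov equation
\begin{equation}\label{mZK}
\begin{cases}
\partial_t u+\partial_{x_1}\Delta u=\partial_{x_1}(u^3),\\
u(0,\cdot)=u_0\in H^s(\R^d),
\end{cases}
\end{equation}
whose scaling critical index is $s_c=d/2-1$. For $d=2$, the substitution $(x,y)=4^{-1/3}(x_1+\sqrt3x_2,\,x_1-\sqrt3x_2)$ of \cite{GH14} turns \eqref{mZK} into
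\begin{equation}\label{sym}
\partial_t v+(\partial_x^3+\partial_y^3)v=4^{-\frac13}(\partial_x+\partial_y)(v^3).
\end{equation}
It acts as an isomorphism of $H^s(\R^2)$, so the two Cauchy problems are equivalent. We work with \eqref{mZK}, where smoothing in the single direction $x_1$ gains a full derivative.

We give a new proof of the two main theorems of Kinoshita \cite{Ki22}. The space $Z^s(I)$ in the statements is introduced in Definition \ref{defZ}. It embeds in the space $C_b(I;H^s)$ of bounded continuous $H^s$-valued functions, and it contains the solution spaces of \cite{Ki22} (Remark \ref{rem-class}).

\begin{thm}\label{thm1}
Let $d=2$, $s\ge1/4$ and $\rho>0$. There is $T=T(s,\rho)>0$ such that \eqref{mZK} has a unique solution $u\in Z^s([-T,T])$ whenever $\|u_0\|_{H^s}<\rho$. On this ball the map $u_0\mapsto u$ is Lipschitz and real analytic.
\end{thm}

\begin{thm}\label{thm2}
Let $d\ge3$. There is $\rho>0$ such that \eqref{mZK} has a unique solution $u\in Z^{s_c}(\R)$ whenever $\|u_0\|_{H^{s_c}}<\rho$. On this ball the map $u_0\mapsto u$ is Lipschitz and real analytic.
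\end{thm}

In the plane, local well-posedness was obtained by Linares and Pastor \cite{LP09} for $s>3/4$ and by Ribaud and Vento \cite{RV12} for $s>1/4$. Kinoshita reached $s=1/4$ through a trilinear estimate in Bourgain spaces, proved with three bilinear estimates and a case analysis nested three levels deep. That estimate is also an input to the subcritical theory of Correia and Kinoshita \cite{CoKi25}. It is further shown in \cite{Ki22} that the flow is not $C^3$ for $s<1/4$; we do not reprove this.

For $d=3$, Gr\"unrock \cite{Gr14} treated $s>1/2$. The proof of Theorem \ref{thm2} in \cite{Ki22} is separate from the planar one. It relies on the duality and interpolation theory of the spaces $U^p$ and $V^p$, an $L^4$ Strichartz estimate and a bilinear estimate.

Here the two theorems have the same proof. We regard $x_1$ as the evolution variable. At a fixed dyadic frequency, Kato smoothing then plays the role of the energy estimate, and the kernel decays like $|x_1|^{-1}$. The $TT^*$ argument gives bounds in $L^a_{x_1}L^b_{t,x_2,\dots,x_d}$ for $1/a+1/b=1/2$, as for the Schr\"odinger equation in the plane. In the cubic term we put the factor of highest frequency in one of these spaces, and the other two factors in the space with $a$ and $b$ exchanged. What remains is a geometric series.

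The closest earlier argument is that of Ribaud and Vento \cite{RV12}, who follow Kenig, Ponce and Vega \cite{KPV93}. For $d=2$ they use the same family of norms and the same form of H\"older's inequality. They obtain the norms by interpolation with Faminskii's maximal estimate \cite{Fa95}, which loses an arbitrarily small amount of regularity, and they apply a fractional Leibniz rule. We need neither tool. Gr\"unrock \cite{Gr15} reached the critical regularity for $k\ge3$, $d=2,3$, by inserting linear estimates into $U^p$ and $V^p$ spaces, and notes that his argument does not cover $k=2$. As he does, we obtain smallness from an auxiliary norm with finite exponents.

The linear techniques are known ones. Estimates with a space variable in the role of time are often called lateral Strichartz estimates; see for instance \cite{AL24}. Nascimento \cite{Na26} recently proved the planar maximal estimate without loss on a dyadic annulus, from the same $|t|^{-5/6}$ decay that we use. For $d=2$ and $TN^3\ge1$, Proposition \ref{prop-lin} below amounts to interpolating his estimate with Kato smoothing. Lemma \ref{lem-duh} is the Christ-Kiselev lemma \cite{ChKi01} in reversed mixed norms, as in Molinet and Ribaud \cite{MR04} and Burq and Planchon \cite{BP06}. Our contribution is the observation that these dyadic linear estimates suffice for both endpoint theorems. We prove all of them, starting from textbook harmonic analysis.

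Section 2 contains the linear estimates and the solution space. The key trilinear estimate is proved in Section 3, and the two theorems are deduced in Section 4.

\medskip
We write $x=(x_1,x')$, $\xi=(\xi_1,\xi')$ and $\LR{N}=(1+N^2)^{1/2}$. The letters $L,M,N$ range over $2^{\Z}$. Fix an even $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $P_{\le N}$ be the spatial Fourier multiplier with symbol $\psi(|\xi|/N)$, and let $P_N=P_{\le N}-P_{\le N/2}$, whose symbol is supported in $N/2\le|\xi|\le2N$. Constants in $\lesssim$ never depend on dyadic parameters or on the time interval. Functions may be complex valued.

\section{Preliminaries for Theorems \ref{thm1} and \ref{thm2}}

Let $\phi(\xi)=\xi_1|\xi|^2$, so that the linear propagator is $U(t)=\F^{-1}e^{it\phi}\F$. Put
\[
\theta=\begin{cases}1/6,& d=2,\\ 0,& d\ge3,\end{cases}
\qquad
s_*=\frac d2-1+\frac{3\theta}2=\begin{cases}1/4,& d=2,\\ s_c,& d\ge3.\end{cases}
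\]
We quote the standard stationary phase and van der Corput bounds.

\begin{lem}[\cite{Li63} and Chapter VIII of \cite{St93}]\label{lem-osc}
Let $\Phi\in C^\infty(\R^n)$ be real and $m\in C_c^\infty(\R^n)$. Uniformly in $x\in\R^n$, the integral $\int e^{i(x\cdot\xi+t\Phi(\xi))}m(\xi)\,d\xi$ is
\begin{enumerate}
\item[(i)] $O(|t|^{-r/2})$ if the Hessian of $\Phi$ has rank at least $r$ on $\supp m$,
\item[(ii)] $O(|t|^{-1/3})$ if $n=1$ and $\Phi(\xi)=\xi^3$.
\end{enumerate}
\end{lem}

The next lemma is the only step in which $d=2$ and $d\ge3$ require different arguments.

\begin{lem}\label{lem-ker}
For $m\in C_c^\infty(\R^d\setminus\{0\})$ let $K_m(t,x)=\int e^{i(x\cdot\xi+t\phi(\xi))}m(\xi)\,d\xi$. Then
\[
|x_1K_m(t,x)|\lesssim_m\max(1,|t|)^\theta .
\]
\end{lem}

\begin{proof}
Integration by parts in $\xi_1$ gives $x_1K_m=iK_{\partial_1m}-tK_{m\partial_1\phi}$. Every $K_m$ is bounded, so it is enough to prove $|K_m|\lesssim_m|t|^{\theta-1}$ for all $m$ as above.

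Let $d\ge3$. Where $\xi_1\ne0$, the Hessian of $\phi$ in the variables $(\xi_2,\xi_3)$ has determinant $4\xi_1^2\ne0$. Where $\xi_1=0$, some $\xi_j$ is nonzero, and the Hessian in $(\xi_1,\xi_j)$ has determinant $-4\xi_j^2\neq0$. So Lemma \ref{lem-osc}(i) applies with $r=2$.

Let $d=2$. In the coordinates given by $\xi=4^{-1/3}(\alpha+\beta,\sqrt3(\alpha-\beta))$ we have $\phi=\alpha^3+\beta^3$. By a partition of unity and symmetry we may assume $\alpha\ne0$ on $\supp m$. Choose $\chi_1\in C_c^\infty(\R\setminus\{0\})$ and $\chi_2\in C_c^\infty(\R)$ such that $\chi=\chi_1(\alpha)\chi_2(\beta)$ equals $1$ on $\supp m$. Then $K_\chi$ is a product of two one-dimensional integrals, which are $O(|t|^{-1/2})$ and $O(|t|^{-1/3})$ by Lemma \ref{lem-osc}. Since $K_m(t)=\F^{-1}m*K_\chi(t)$ and $\F^{-1}m\in L^1$, we get $|K_m|\lesssim_m|t|^{-5/6}$.
\end{proof}

For a time interval $I$ define
\[
\|u\|_{L^{a,b}(I)}=\Bigl\|\,\|u(t,x_1,x')\|_{L^b_{t,x'}(I\times\R^{d-1})}\Bigr\|_{L^a_{x_1}(\R)}.
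\]

\begin{prop}\label{prop-lin}
Let $2<a,b<\infty$ satisfy $1/a+1/b=1/2$ and $\theta/a\le1/b$. If $T>0$ and $\widehat f$ is supported in $N/2\le|\xi|\le2N$, then
\begin{equation}\label{lin}
\|U(t)f\|_{L^{a,b}([0,T])}\lesssim T^{\frac\theta a}N^{-1+\frac{2s_*+3}{a}}\|f\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
If $f(x)=g(Nx)$, then $U(t)f(x)=(U(N^3t)g)(Nx)$. Since
\[
\frac d2-\frac1a-\frac{d+2}b+\frac{3\theta}a=-1+\frac{2s_*+3}a,
\]
it suffices to treat $N=1$, for all $T>0$. Fix a real $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $1/2\le|\xi|\le2$. For $y\in\R$ define $R(y):L^2(\R^d)\to L^2([0,T]\times\R^{d-1})$ by
\[
R(y)g(t,x')=(2\pi)^{-d}\int e^{i(t\phi(\xi)+y\xi_1+x'\cdot\xi')}\chi(\xi)\widehat g(\xi)\,d\xi ,
\]
so that $R(x_1)f(t,x')=U(t)f(x)$.

We have $\partial_1\phi=3\xi_1^2+|\xi'|^2\gtrsim1$ on $\supp\chi$. Replacing the variable $\xi_1$ by $\tau=\phi(\xi)$ and using Plancherel's theorem in $(t,x')$, we obtain Kato's smoothing estimate
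\[
\|R(y)g\|_{L^2}^2\lesssim\int\frac{|\chi\widehat g|^2}{\partial_1\phi}\,d\xi\lesssim\|g\|_{L^2}^2 .
\]
Also $\|R(y)g(t,\cdot)\|_{L^2_{x'}}\lesssim\|g\|_{L^2}$ for each $t$, by Plancherel in $x'$ and Cauchy-Schwarz in $\xi_1$. Together these give
\[
\|R(y)R(z)^*\|_{L^2\to L^2}\lesssim\min(1,T).
\]
On the other hand, $R(y)R(z)^*$ has kernel $(2\pi)^{-d}K_{\chi^2}(t-t',y-z,x'-x'')$, so Lemma \ref{lem-ker} gives
\[
\|R(y)R(z)^*\|_{L^1\to L^\infty}\lesssim\max(1,T)^\theta|y-z|^{-1}.
\]
By the Riesz-Thorin theorem, $1-2/b=2/a$ and $\theta/a\le1/b$,
\[
\|R(y)R(z)^*\|_{L^{b'}\to L^b}\lesssim\min(1,T)^{\frac2b}\max(1,T)^{\frac{2\theta}a}|y-z|^{-\frac2a}
\le T^{\frac{2\theta}a}|y-z|^{-\frac2a}.
\]
For bounded, compactly supported $F$ write $F_y=F|_{x_1=y}$. The Hardy-Littlewood-Sobolev inequality on $\R$ yields
\[
\Bigl\|\int R(y)^*F_y\,dy\Bigr\|_{L^2}^2
\lesssim T^{\frac{2\theta}a}\iint\frac{\|F_y\|_{L^{b'}}\|F_z\|_{L^{b'}}}{|y-z|^{2/a}}\,dy\,dz
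\lesssim T^{\frac{2\theta}a}\|F\|_{L^{a',b'}}^2 ,
\]
and \eqref{lin} follows by duality.
\end{proof}

From now on $I=[0,T]$, where $T\le1$ if $d=2$. If $d\ge3$ we also allow $I=[0,\infty)$, and $T^{\theta}$ is read as $1$. We need \eqref{lin} for only two pairs of exponents. Set
\[
q=4(2s_*+3),\qquad \frac1p=\frac12-\frac1q,\qquad A=L^{q,p}(I),\quad B=L^{p,q}(I),\quad A'=L^{q',p'}(I).
\]
Then $2<p<q<\infty$. For $d=2$ we have $(p,q)=(7/3,14)$, so $q=6p$ and both $(q,p)$ and $(p,q)$ are allowed in Proposition \ref{prop-lin}. With
\[
|v|_N=\max\bigl(N^{\frac34}\|v\|_A,\ N^{-s_*-\frac14}\|v\|_B\bigr),
\]
the proposition gives
\begin{equation}\label{hom}
|U(t)f|_N\lesssim T^{\frac\theta q}\|f\|_{L^2}\qquad\text{if }\supp\widehat f\subset\{N/2\le|\xi|\le2N\}.
\end{equation}

If $v$ and $w$ live on disjoint time intervals, then
\begin{equation}\label{disj}
|v+w|_N^p\le|v|_N^p+|w|_N^p,\qquad \|v\|_{A'}^2+\|w\|_{A'}^2\le\|v+w\|_{A'}^2 .
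\end{equation}
To see this, let $g(x_1)$ and $h(x_1)$ be the $L^b_{t,x'}$ norms of $v$ and $w$, so that $\|v+w\|_{L^{a,b}}=\|(g^b+h^b)^{1/b}\|_{L^a}$. If $a,b\ge p$, use $(g^b+h^b)^{1/b}\le(g^p+h^p)^{1/p}$ and Minkowski's inequality in $L^{a/p}$. If $a,b\le2$, use $(g^b+h^b)^{1/b}\ge(g^2+h^2)^{1/2}$ and the reverse Minkowski inequality in $L^{a/2}$.

Denote the Duhamel term by
\[
\D F(t)=\int_0^tU(t-t')\partial_{x_1}F(t')\,dt' .
\]

\begin{lem}\label{lem-duh}
If $G\in A'$, then $\D P_NG\in C_b(I;L^2)$ and
\[
\sup_{t\in I}\|\D P_NG(t)\|_{L^2}+|\D P_NG|_N\lesssim N^{\frac14}\|G\|_{A'}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $I$ is bounded. As $q'<p'<2$, Minkowski's inequality gives $A'\subset L^{p'}_{t,x'}L^{q'}_{x_1}$, and Young's inequality in $x$ then gives
\[
\|\partial_{x_1}P_NG\|_{L^1(I;L^2)}\le C_{N,T}\|G\|_{A'}.
\]
Hence $\D P_NG\in C(I;L^2)$. By \eqref{hom} and Minkowski's inequality in $t'$, it also follows that
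\[
\Gamma=\sup\{|\D P_NG|_N:\ \|G\|_{A'}\le1\}<\infty .
\]
Next, \eqref{hom} gives $\|U(t)\partial_{x_1}P_Ng\|_A\lesssim N^{1/4}\|g\|_{L^2}$. By duality,
\begin{equation}\label{dual}
\Bigl\|\int_0^{t_0}U(-t')\partial_{x_1}P_NG(t')\,dt'\Bigr\|_{L^2}\lesssim N^{\frac14}\|G\|_{A'}\qquad(t_0\in I),
\end{equation}
which is the asserted $L^2$ bound.

To bound $\Gamma$, let $\|G\|_{A'}\le1$. By continuity we can choose $t_0$ so that $G_-=\one_{t\le t_0}G$ and $G_+=\one_{t>t_0}G$ have the same norm in $A'$. By \eqref{disj} this norm is at most $2^{-1/2}$. If $f$ denotes the integral in \eqref{dual}, then
\[
\D P_NG=\one_{t\le t_0}\D P_NG_-+\one_{t>t_0}\D P_NG_++\one_{t>t_0}U(t)f .
\]
Apply \eqref{disj} to the first two terms, and \eqref{hom} and \eqref{dual} to the third. This gives $\Gamma\le2^{\frac1p-\frac12}\Gamma+CN^{1/4}$. Since $p>2$ and $\Gamma<\infty$, we conclude that $\Gamma\lesssim N^{1/4}$.
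\end{proof}

\begin{defn}\label{defZ}
For $s\ge s_*$ and any interval $I$, let $Z^s(I)$ consist of all $u\in C_b(I;H^s)$ with
\[
[u]=[u]_I=\Bigl(\sum_N\LR{N}^{2s}|P_Nu|_N^2\Bigr)^{\frac12}<\infty ,
\]
and set $\|u\|_{Z^s}=\sup_{t\in I}\|u(t)\|_{H^s}+[u]$.
\end{defn}

This is a Banach space by Fatou's lemma. Squaring \eqref{hom} and summing in $N$, we get
\begin{equation}\label{free}
[U(t)u_0]\le C_1T^{\frac\theta q}\|u_0\|_{H^s}.
\end{equation}
Since $p$ and $q$ are finite, dominated convergence shows that $[u]_J\to0$ when $u\in Z^s(I)$ and the subinterval $J$ shrinks to a point.

\section{Proof of the key estimate for Theorems \ref{thm1} and \ref{thm2}}

\begin{thm}\label{key}
Let $d\ge2$ and $s\ge s_*$. There is $C_0=C_0(d,s)$ such that, for all $u_1,u_2,u_3\in Z^s(I)$, we have $\D(u_1u_2u_3)\in Z^s(I)$ and
\begin{equation}\label{tri}
\|\D(u_1u_2u_3)\|_{Z^s}\le C_0[u_1][u_2][u_3].
\end{equation}
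\end{thm}

\begin{proof}
We first check that the left side makes sense. For $u\in Z^s(I)$ and $N\ge1$, H\"older's inequality gives
\[
\|P_Nu\|_{L^4_{t,x}}\le\|P_Nu\|_A^{1/2}\|P_Nu\|_B^{1/2}\le N^{-\frac14-\frac{s_*}2}[u],
\]
while $P_{\le1}u\in L^\infty_tL^4_x$ by Bernstein's inequality. Thus, on bounded time intervals, $P_{\le M}u\to u$ in $L^4_{t,x}$ as $M\to\infty$, and so
\[
\Pi_M=\prod_{j=1}^3P_{\le M}u_j\longrightarrow u_1u_2u_3\quad\text{in }L^{4/3}_{t,x}.
\]
As $L^{4/3}(\R^d)\subset H^{-d/4}$, the integral $\D(u_1u_2u_3)(t)$ exists in $H^{-1-d/4}$.

The estimate rests on two inequalities. From $1/p+1/q=1/2$ and H\"older's inequality,
\begin{equation}\label{holder}
\|v_1v_2v_3\|_{A'}\le\|v_1\|_A\|v_2\|_B\|v_3\|_B .
\end{equation}
From $s\ge s_*$,
\begin{equation}\label{low}
\|P_{\le M}u\|_B\le\sum_{L\le M}L^{s_*+\frac14}\LR{L}^{-s}[u]\lesssim M^{\frac14}[u].
\end{equation}

The difference $\Pi_M-\Pi_{M/2}$ is a sum of three products. In the $j$-th product one factor is $P_Mu_j$, and the other two have the form $P_{\le M}u_k$ or $P_{\le M/2}u_k$ with $k\ne j$. Put $P_Mu_j$ in $A$ and the other two factors in $B$. By \eqref{holder} and \eqref{low},
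\[
\|\Pi_M-\Pi_{M/2}\|_{A'}\lesssim M^{-\frac34}M^{\frac12}\LR{M}^{-s}c_M,
\qquad c_M=\LR{M}^s\sum_{j=1}^3|P_Mu_j|_M\prod_{k\ne j}[u_k],
\]
and $\|c\|_{\ell^2}\le3[u_1][u_2][u_3]$.

The spatial Fourier transform of $\Pi_{N/16}$ is supported in $|\xi|\le3N/8$, so $P_N\Pi_{N/16}=0$. Therefore
\[
P_N(u_1u_2u_3)=P_N\sum_{M\ge N/8}(\Pi_M-\Pi_{M/2}),
\]
where the series converges absolutely in $A'$. Lemma \ref{lem-duh} shows that $w_N=P_N\D(u_1u_2u_3)$ belongs to $C_b(I;L^2)$ and that
\[
\LR{N}^s\Bigl(\sup_{t\in I}\|w_N(t)\|_{L^2}+|w_N|_N\Bigr)\lesssim\sum_{M\ge N/8}\Bigl(\frac NM\Bigr)^{\frac14}c_M .
\]
The right side is the convolution of $c$ with a summable sequence, so its $\ell^2_N$ norm is $O(\|c\|_{\ell^2})$. By almost orthogonality $\sum_Nw_N$ converges in $C_b(I;H^s)$, and \eqref{tri} follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The equation is invariant under $u(t,x)\mapsto u(-t,-x)$, so we consider only $t\ge0$. For $u\in Z^s(I)$ we saw that $u^3$ is locally integrable in time with values in $H^{-d/4}$. Hence $u$ solves \eqref{mZK} in the sense of distributions if and only if it is a fixed point of
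\[
\Psi(u)=U(t)u_0+\D(u^3).
\]
Define $\delta>0$ by $24C_0\delta^2=1$, and suppose that
\begin{equation}\label{small}
[U(t)u_0]_I<\delta .
\end{equation}
On the closed set $\{u\in Z^s(I):[u]\le2\delta\}$, Theorem \ref{key} gives
\[
[\Psi(u)]\le\delta+8C_0\delta^3\le2\delta,\qquad
\|\Psi(u)-\Psi(v)\|_{Z^s}\le12C_0\delta^2[u-v]\le\tfrac12\|u-v\|_{Z^s}.
\]
So $\Psi$ has exactly one fixed point in this set, and it is real if $u_0$ is real.

If $u$ and $v$ are the fixed points for two data satisfying \eqref{small}, the same bound and \eqref{free} give
\[
\|u-v\|_{Z^s}\le2\|U(t)(u_0-v_0)\|_{Z^s}\lesssim\|u_0-v_0\|_{H^s}.
\]
The Picard iterates $\Psi^n(0)$ are continuous polynomials in $u_0$. They converge uniformly on the open set of complex valued data satisfying \eqref{small}, so the solution map is analytic.

For uniqueness in all of $Z^s(I)$, suppose that two solutions $u,v\in Z^s(I)$ agree at a time $t_0$ which is not the right endpoint of $I$. On a short interval $J=[t_0,t_0+\varepsilon]$ we have $[u]_J,[v]_J\le2\delta$. The contraction estimate, translated in time, gives $u=v$ on $J$. By continuity, solutions with the same data therefore agree on $I$.

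It remains to verify \eqref{small} for $\|u_0\|_{H^s}<\rho$, and for this we use \eqref{free}. If $d=2$, then $\theta/q=1/84$, and we take $T=\min\{1,(\delta/(C_1\rho))^{84}\}$. This proves Theorem \ref{thm1}. If $d\ge3$, then $\theta=0$, and we take $s=s_c$, $I=[0,\infty)$ and $\rho=\delta/C_1$. This proves Theorem \ref{thm2}. \qed

\begin{rem}\label{rem-class}
The class $Z^s$ contains the solutions constructed in \cite{Ki22}, so they coincide with ours. Indeed, a function in the Bourgain space $X^{s,b}$ with $b>1/2$ can be written as $u=\int e^{it\tau}U(t)f_\tau\,d\tau$ with $\int\|f_\tau\|_{H^s}\,d\tau\lesssim\|u\|_{X^{s,b}}$. It therefore lies in $Z^s(I)$ by \eqref{free}. Likewise, if $u=\sum_k\one_{J_k}U(t)f_k$ with disjoint intervals $J_k$, then \eqref{hom} and \eqref{disj} give $[u]^2\lesssim\sum_k\|f_k\|_{H^s}^2$. Applied to the atoms of each dyadic block, this shows that the $U^2$-based space $Y^{s_c}$ of \cite{Ki22} embeds in $Z^{s_c}$.
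\end{rem}

\begin{rem}
For $d\ge3$ the proof gives two more facts. First, every $u_0\in H^{s_c}$ satisfies \eqref{small} on a short enough interval, so \eqref{mZK} is locally well-posed for large critical data. Second, the solutions of Theorem \ref{thm2} scatter: for $t'>t$, Theorem \ref{key} gives
\[
\|U(-t')u(t')-U(-t)u(t)\|_{H^{s_c}}\le C_0[u]_{[t,\infty)}^3,
\]
and the right side tends to $0$ as $t\to\infty$ by dominated convergence.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL24} A. Ai and G. Liu, \emph{The dispersion generalized Benjamin-Ono equation}, arXiv:2407.01472.

\bibitem{BP06} N. Burq and F. Planchon, \emph{Smoothing and dispersive estimates for 1D Schr\"odinger equations with BV coefficients and applications}, J. Funct. Anal. \textbf{236} (2006), 265--298.

\bibitem{ChKi01} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

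\bibitem{CoKi25} S. Correia and S. Kinoshita, \emph{Global well-posedness and scattering for the 2D modified Zakharov-Kuznetsov equation}, arXiv:2507.23397.

\bibitem{Fa95} A. V. Faminskii, \emph{The Cauchy problem for the Zakharov-Kuznetsov equation}, Differential Equations \textbf{31} (1995), 1002--1012.

\bibitem{Gr14} A. Gr\"unrock, \emph{A remark on the modified Zakharov-Kuznetsov equation in three space dimensions}, Math. Res. Lett. \textbf{21} (2014), 127--131.

\bibitem{Gr15} A. Gr\"unrock, \emph{On the generalized Zakharov-Kuznetsov equation at critical regularity}, arXiv:1509.09146.

\bibitem{GH14} A. Gr\"unrock and S. Herr, \emph{The Fourier restriction norm method for the Zakharov-Kuznetsov equation}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2061--2068.

\bibitem{KPV93} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

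\bibitem{Ki22} S. Kinoshita, \emph{Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov equation}, Funkcial. Ekvac. \textbf{65} (2022), 139--158; arXiv:1911.13265.

\bibitem{LLS13} D. Lannes, F. Linares and J.-C. Saut, \emph{The Cauchy problem for the Euler-Poisson system and derivation of the Zakharov-Kuznetsov equation}, in: Studies in Phase Space Analysis with Applications to PDEs, Birkh\"auser, 2013, 181--213.

\bibitem{LP09} F. Linares and A. Pastor, \emph{Well-posedness for the two-dimensional modified Zakharov-Kuznetsov equation}, SIAM J. Math. Anal. \textbf{41} (2009), 1323--1339.

\bibitem{Li63} W. Littman, \emph{Fourier transforms of surface-carried measures and differentiability of surface averages}, Bull. Amer. Math. Soc. \textbf{69} (1963), 766--770.

\bibitem{MR04} L. Molinet and F. Ribaud, \emph{Well-posedness results for the generalized Benjamin-Ono equation with small initial data}, J. Math. Pures Appl. \textbf{83} (2004), 277--311.

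\bibitem{Na26} A. C. Nascimento, \emph{Sharp maximal estimates for the Zakharov-Kuznetsov group and applications to fractional dispersive equations}, arXiv:2612.43898.

\bibitem{RV12} F. Ribaud and S. Vento, \emph{A note on the Cauchy problem for the 2D generalized Zakharov-Kuznetsov equations}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 499--503.

\bibitem{St93} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{ZK74} V. E. Zakharov and E. A. Kuznetsov, \emph{On three-dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974), 285--286.

\end{thebibliography}

\end{document}
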